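\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{array}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dtv}{d_{\textsc{tv}}}
\newcommand{\hk}{\mathsf{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\up}[1]{\overline{#1}}
\newcommand{\ent}[1]{\lfloor #1 \rfloor}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
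\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Limit profiles for the mixing time of the\\ Facilitated Exclusion Process on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit profile of the Facilitated Exclusion Process on the circle with $N$ sites, for every number of particles $N/2<K<N$. The profile is Gaussian when $2K-N$ and $N-K$ both diverge, it is an explicit non-Gaussian function when $2K-N$ is fixed, and there is no cutoff when $N-K$ is fixed. As a consequence we compute the worst mixing time over all $K$ up to an error $o(N^2)$. Its term of order $N^2$ depends on the parity of $N$. The proof follows the first Fourier mode through the transient phase, and turns weak convergence into total variation estimates by a coalescence argument.
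\end{abstract}

\section{Introduction}

The Facilitated Exclusion Process (FEP) is a conservative lattice gas, proposed in \cite{RPV,BM} to describe a transition between an active and an absorbing phase. Its particles make symmetric nearest-neighbour jumps subject to two rules: the target site must be empty, and the site behind the particle must be occupied. Without the second rule one gets the Simple Symmetric Exclusion Process (SSEP). With it, the chain is no longer irreducible, and on the circle $\T_N=\Z/N\Z$ its fate is decided by the number $K$ of particles \cite{BESS}:
\begin{itemize}
\item if $K\le N/2$, it is eventually absorbed in a frozen configuration (see \cite{BEKL} for recent estimates on the freezing time);
\item if $K>N/2$, it goes through a \emph{transient phase}, which ends when no two empty sites are adjacent. It then stays in this set of configurations, the \emph{ergodic component}, and converges to the uniform law on it.
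\end{itemize}

This article is about the second case. Our main result is the \emph{limit profile} of the chain, that is, the limit of the worst total variation distance to equilibrium on the time scale $N^2$ around the mixing time. We obtain it for every behaviour of $K$ (Theorem \ref{th:K}), and for the maximum over $K$ (Theorem \ref{th:main}). For an introduction to mixing times and cutoff we refer to \cite{LP}.

The first bounds on the mixing time of the FEP are due to Ayre and Chleboun \cite{AC}. Erignoux and Massouli\'e \cite{EM} then proved cutoff for the duration of the transient phase. The closest work to ours is that of Massouli\'e \cite{Mas}, who showed that the worst mixing time over all $K$ is
\[
\frac{1}{4\pi^2}N^2\log N+\mathcal{O}_\varepsilon(N^2\log\log N).
\]
For a given sequence $K(N)$, \cite{Mas} proves cutoff when $\log(2K-N)/\log K$ tends to $0$, or tends to $1$ with $N-K\to\infty$, and pre-cutoff when it has a limit in $(0,1)$. It leaves open the cutoff in this intermediate regime, the case of bounded $N-K$, the size of the window and the profile. We answer these four questions. For the SSEP on the circle, Lacoin found the window \cite{L17} and the Gaussian profile \cite{L16}; the latter is proved at half filling, and the other densities are discussed in \cite[Section 2.4]{L16}. For the SSEP in higher dimension, see the recent preprints of Chen \cite{Chen} and of Hermon, Kozma and Salez \cite{HKS}.

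A profile cannot be obtained by adding estimates for the two phases, because the state in which the transient phase ends matters, and because the worst initial condition is not known. We deal with this in three steps. First, we show that the number of active particles is never much larger than it is for the \emph{block}, the configuration in which all particles are consecutive (Proposition \ref{prop:compare}). Second, an exact identity bounds the first Fourier mode by a time integral of this number, with equality for the block. Third, we show that two configurations with the same macroscopic appearance can be coupled in a time $o(N^2)$. The profile is then read off from a weak limit, which is a shifted Brownian bridge or a finite system of Brownian motions.

Several of our tools come from earlier work. We use the mapping to the SSEP with traps of \cite{EM}, which extends the lattice paths of \cite{AC}, and the link between tagged particle and current of \cite{Mas}. The idea of comparing a trap with an empty reservoir is also from \cite{EM}. The role of the first Fourier mode goes back to Wilson \cite{Wil}. The coupling of height functions and the area martingale are those of Lacoin \cite{L17}, whose multi-scale analysis we replace by a concave Lyapunov function. Definition \ref{def:faith} is in the spirit of the asymptotic strong Feller property of \cite{HM}. The properties of the FEP and of the SSEP that we need are all proved below.

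Our results are asymptotic: we give no rate of convergence to the profiles, and we prove that the block is a worst initial condition only in the limit $N\to\infty$. It would be interesting to know whether it is the worst one for finite $N$.

\subsection*{Notation and conventions}
The following quantities are attached to a pair $(N,K)$ with $N/2<K<N$.
\begin{center}
\def\arraystretch{1.3}
\begin{tabular}{|l|l|}
\hline
Excess of particles, number of empty sites & $P=2K-N$, \quad $H=N-K$ \quad (so $P+H=K$)\\
Their minimum & $n=\min(P,H)$\\
Density and variance parameters & $p=P/K$, \quad $V=PH/K\in[n/2,n]$\\
Unit of time & $\kappa=K^2/\pi^2$\\
Eigenvalues & $\gamma_j=4\sin^2(\pi j/2K)$\\
\hline
\end{tabular}
\end{center}
\begin{itemize}
\item Limits are taken as $N\to\infty$, possibly along a subsequence, with $K=K(N)$. For fixed $j$ we have $\gamma_j\kappa=j^2+\mathcal{O}(K^{-2})$.
\item The letters $C,c_0$ denote positive universal constants which may change from line to line. We write $f\asymp g$ if $c_0g\le f\le Cg$.
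\item We set $\Sc=\R/\Z$. Brownian motions have generator $\pi^{-2}\partial_u^2$, so that their transition density on $\Sc$ is $\hk_s(u)=\sum_{j\in\Z}e^{-4j^2s+2\pi iju}$.
\item We use the martingale central limit theorem \cite[Chapter VIII]{JS} in the following form. Consider martingales started from $0$, with jumps bounded by a deterministic $o(1)$. If their predictable brackets at the terminal time converge in probability to a constant, the terminal values are asymptotically centred Gaussian with that variance. If the brackets converge at all times to those of a Brownian motion, the martingales converge in law to this Brownian motion.
\end{itemize}

\section{Model and results}

Let $\Gamma_{N,K}$ be the set of $\eta\in\{0,1\}^{\T_N}$ with $K$ particles. The FEP is the Markov process $(\eta(t))_{t\ge0}$ on $\Gamma_{N,K}$ with generator
\[
\mathcal{L}f(\eta)=\sum_{x\in\T_N}\sum_{z=\pm1}\eta_{x-z}\,\eta_x\,(1-\eta_{x+z})\big(f(\eta^{x,x+z})-f(\eta)\big),
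\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. Its law started from $\eta$ is $\PP_\eta$. A configuration is \emph{ergodic} if it has no two adjacent empty sites, and \emph{transient} otherwise. The invariant law $\pi_{N,K}$ is uniform on the set $\cE_{N,K}$ of ergodic configurations. We set
\[
d_\eta(t)=\dtv\big(\PP_\eta(\eta(t)\in\cdot),\pi_{N,K}\big),\qquad d_{N,K}(t)=\max_{\eta\in\Gamma_{N,K}}d_\eta(t),
\]
and $\tau_{N,K}(\varepsilon)=\inf\{t\ge0:d_{N,K}(t)\le\varepsilon\}$. There is \emph{cutoff} if $\tau_{N,K}(\varepsilon)/\tau_{N,K}(1/4)\to1$ for all $\varepsilon\in(0,1)$. We denote by $\bar\eta$ a block, made of $K$ consecutive particles.

We first describe the profiles which appear close to the critical density. Let $h_0(u)=\frac\pi2|\sin\pi u|$, and for $v\ge0$ let
\begin{equation}\label{eq:h}
h_v(u)=(\hk_v*h_0)(u)=1-\sum_{j\ge1}\frac{2e^{-4j^2v}}{4j^2-1}\cos(2\pi ju),\qquad u\in\Sc .
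\end{equation}
For an integer $P\ge1$, let $g_P(r)=\exp(-(P+1)r-e^{-r})/P!$. This is the density of the $(P+1)$-th largest point of a Poisson process on $\R$ with intensity $e^{-r}dr$.

\begin{definition}[Near-critical profiles]
For $P\ge1$, $c\in\R$ and $u\in\Sc^P$, set
\[
f_{P,c}(u)=\int_{-\infty}^cg_P(r)\prod_{i=1}^Ph_{c-r}(u_i)\,dr,\qquad F_P(c)=\int_{\Sc^P}\big(1-f_{P,c}(u)\big)_+\,du .
\]
\end{definition}

We prove in Proposition \ref{prop:F} that $F_P$ is a decreasing bijection from $\R$ to $(0,1)$, and that
\[
F_2(c)<F_1(c)=1-(1+e^{-c})\,e^{-e^{-c}} .
\]

\begin{theorem}[$K$-uniform limit profile]\label{th:main}
Let $i\in\{1,2\}$, and let $N\to\infty$ with $N\equiv i \pmod 2$. For all $c\in\R$,
\[
\max_{N/2<K<N}d_{N,K}\left(\frac{N^2}{4\pi^2}\Big(\log\frac{4N}{\pi^2}+c\Big)\right)\longrightarrow F_i(c).
\]
Hence, for all $\varepsilon\in(0,1)$,
\[
\max_{N/2<K<N}\tau_{N,K}(\varepsilon)=\frac{N^2}{4\pi^2}\Big(\log\frac{4N}{\pi^2}+F_i^{-1}(\varepsilon)+o(1)\Big).
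\]
For $N$ large enough, this last maximum is attained only at $K=\ent{N/2}+1$.
\end{theorem}

To treat each $K$ separately we need one more function. For $s\ge0$ and $p\in(0,1)$, set
\[
w(s)=\frac8{\pi^2}\sum_{j\text{ odd}}\frac{e^{-j^2s}}{j^2},\qquad a(p)=1-p+4\int_0^\infty e^{4s}\big(w(s)-p\big)_+\,ds ,
\]
the sum being over positive odd $j$. The function $w$ decreases strictly from $w(0)=1$, and $w(s)=8\pi^{-2}e^{-s}+\mathcal{O}(e^{-9s})$. It follows that $a$ is continuous and positive, and that
\begin{equation}\label{eq:a}
a(p)\underset{p\to0}{\sim}\frac{(8/\pi^2)^4}{3p^3},\qquad a(p)\underset{p\to1}{\sim}1-p,\qquad a(p)\asymp\frac{1-p}{p^3}.
\end{equation}

\begin{theorem}[Limit profile as a function of $K$]\label{th:K}
Let $K=K(N)$ satisfy $N/2<K<N$.
\begin{enumerate}
\item[(i)] If $P=2K-N$ is fixed, then for all $c\in\R$,
\[
d_{N,K}\left(\frac{K^2}{\pi^2}\Big(\log\frac{8K}{\pi^2}+c\Big)\right)\longrightarrow F_P(c).
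\]
\item[(ii)] If $2K-N\to\infty$ and $N-K\to\infty$, then for all $c\in\R$,
\[
d_{N,K}\left(\frac{K^2}{4\pi^2}\Big(\log\frac{K\,a(p)}{\sqrt V}+c\Big)\right)\longrightarrow\erf\Big(\frac{e^{-c}}2\Big),
\]
where $\erf(y)=\frac2{\sqrt\pi}\int_0^ye^{-v^2}dv$.
\item[(iii)] If $H=N-K$ is fixed, then for all $s>0$,
\[
d_{N,K}\Big(\frac{K^2}{\pi^2}s\Big)\longrightarrow G_H(s):=\frac12\int_{\Sc^H}\Big|\prod_{i=1}^H\hk_s(u_i)-1\Big|\,du .
\]
\end{enumerate}
The three limits also hold with $d_{\bar\eta}$ in place of $d_{N,K}$.
\end{theorem}

Any sequence $K(N)$ has a subsequence of one of these three types, so the list is complete.

\begin{corollary}[Mixing time and cutoff]\label{cor}
For all $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for all $N/2<K<N$,
\[
\Big|\tau_{N,K}(\varepsilon)-\frac{K^2}{\pi^2}\log\frac K{2K-N}-\frac{K^2}{8\pi^2}\log\min(2K-N,N-K)\Big|\le C_\varepsilon K^2 .
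\]
There is cutoff if and only if $N-K\to\infty$.
\end{corollary}

\begin{remark}
When $1\ll P\ll K$, by \eqref{eq:a}, the time in (ii) is
\[
\frac{K^2}{\pi^2}\log\frac{8K}{\pi^2P}+\frac{K^2}{8\pi^2}\log\frac P9+\frac{K^2}{4\pi^2}(c+o(1)).
\]
In particular, for $P=N^{\alpha+o(1)}$ with $0<\alpha<1$, the upper bound $(\frac{1-\alpha}{\pi^2}+\frac\alpha{8\pi^2})K^2\log K$ of \cite{Mas} is sharp.
\end{remark}

\section{Structure of the proof}

In each regime we summarise a configuration by a point of a fixed space, and we show that this summary loses no information on the time scale $\kappa$.

\begin{definition}[Faithful summary]\label{def:faith}
Let $(S,\dist)$ be a complete separable metric space and $\nu$ a probability measure on $S$. A sequence of maps $\Pi:\Gamma_{N,K}\to S$ is \emph{faithful with limit $\nu$} if
\begin{enumerate}
\item[(F1)] the image of $\pi_{N,K}$ by $\Pi$ converges weakly to $\nu$;
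\item[(F2)] for all $\varepsilon>0$,
\[
\lim_{\delta\to0}\varlimsup_{N\to\infty}\sum_{\eta'}\pi_{N,K}(\eta')\max_{\eta:\,\dist(\Pi(\eta),\Pi(\eta'))\le\delta}\dtv\big(\PP_\eta(\eta(\varepsilon\kappa)\in\cdot),\PP_{\eta'}(\eta(\varepsilon\kappa)\in\cdot)\big)=0 .
\]
\end{enumerate}
\end{definition}

\begin{proposition}[From weak convergence to total variation]\label{prop:weak}
Let $\Pi$ be faithful with limit $\nu$. Let $\eta=\eta_N$ and $t=t_N$ be such that the law of $\Pi(\eta(t))$ under $\PP_\eta$ converges weakly to $\mu$. Then for all $\varepsilon>0$,
\[
\varlimsup d_\eta(t+\varepsilon\kappa)\le\dtv(\mu,\nu)\le\varliminf d_\eta(t).
\]
\end{proposition}

\begin{proof}
Total variation is contracted by $\Pi$ and is lower semicontinuous for weak convergence, which gives the second inequality. For the first one, fix $\delta>0$. By the Skorokhod representation theorem, $\Pi(\eta(t))$ can be coupled with a variable of law $\mu$ so that their distance tends to $0$ in probability. The same holds for $\Pi(\eta')$ and $\nu$, where $\eta'\sim\pi_{N,K}$. Gluing these two couplings to an optimal coupling of $\mu$ and $\nu$, we couple $\eta(t)$ and $\eta'$ so that
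\[
\PP\big(\dist(\Pi(\eta(t)),\Pi(\eta'))>\delta\big)\le\dtv(\mu,\nu)+o(1).
\]
By the Markov property and the invariance of $\pi_{N,K}$, $d_\eta(t+\varepsilon\kappa)$ is at most this probability plus the sum in (F2). Let $N\to\infty$, then $\delta\to0$.
\end{proof}

All our spaces $S$ contain a point $\dagger$ at distance $1$ from all the others, distances are truncated at $1$, and $\Pi(\eta)=\dagger$ exactly when $\eta$ is transient.

Let us define the summary used when $n\to\infty$. A \emph{labelling} of $\eta$ is an increasing enumeration $(x_k)_{k\in\Z}$ of its occupied sites lifted to $\Z$, so that $x_{k+K}=x_k+N$. For $k\in\T_K$, set
\begin{equation}\label{eq:xi}
\xi_k=2-(x_{k+1}-x_k),\qquad\zeta_k=\frac{kN}K-x_k,\qquad\bar\zeta=\frac1K\sum_{k\in\T_K}\zeta_k .
\end{equation}
Then $\xi_k\le1$, $\sum_k\xi_k=P$ and $\zeta_{k+1}-\zeta_k=\xi_k-p$. The configuration is ergodic if and only if $\xi\in\{0,1\}^{\T_K}$. Shifting the labels by one changes $\bar\zeta$ by $N/K$. There is therefore a unique labelling with $\bar\zeta\in[0,N/K)$, which we call \emph{canonical}. Using this labelling, we set
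\[
Z(\eta)=\sum_{k\in\T_K}\xi_ke^{2\pi ik/K}.
\]
For ergodic $\eta$, we let $\Pi(\eta)\in C(\Sc)$ be the linear interpolation of $k/K\mapsto(\zeta_k-\bar\zeta)/\sqrt V$. The distance on $C(\Sc)$ is the uniform one.

The block corresponds to $\xi_0=1-H$ and $\xi_k=1$ for $k\neq0$. Since the dynamics is rotation invariant, we may and do place $\bar\eta$ on the circle in such a way that this labelling is canonical.

For $z\in\mathbb{C}$, let $\nu_z$ be the law of the continuous process
\[
u\mapsto\sum_{j\ge1}\frac{\sqrt2}{2\pi j}\big(\mathcal{N}_j\sin2\pi ju+\mathcal{N}_j'\cos2\pi ju\big)+\frac1\pi\operatorname{Im}\big(\bar ze^{2\pi iu}\big),
\]
where the $\mathcal{N}_j,\mathcal{N}'_j$ are independent standard Gaussians. Thus $\nu_0$ is the law of a standard Brownian bridge minus its average. Passing from $\nu_0$ to $\nu_z$ shifts $(\mathcal{N}_1,\mathcal{N}_1')$ by a vector of length $\sqrt2|z|$, so
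\begin{equation}\label{eq:erf}
\dtv(\nu_z,\nu_0)=\erf(|z|/2).
\end{equation}

Finally, define $s_0$ by $w(s_0)=p/2$, and set $t_0=\kappa s_0$ and $A=Ka(p)e^{-4s_0}$. We have $e^{s_0}\asymp1/p$, hence $A\asymp n$ by \eqref{eq:a}. The first of the next three propositions is proved in Section \ref{sec:trans}, and the other two in Section \ref{sec:erg}.

\begin{proposition}[End of the transient phase]\label{prop:amp}
Assume $n\to\infty$. For all $\delta>0$, uniformly in $\eta\in\Gamma_{N,K}$,
\[
\PP_\eta\big(\eta(t_0)\in\cE_{N,K}\text{ and }|Z(\eta(t_0))|\le(1+\delta)A\big)\longrightarrow1 .
\]
Under $\PP_{\bar\eta}$, $Z(\eta(t_0))/A\to-1$ in probability.
\end{proposition}

\begin{proposition}[Gaussian limit]\label{prop:clt}
Assume $n\to\infty$. Let $\eta\in\cE_{N,K}$ and $t$ satisfy $\frac14\log n\le\gamma_2t\le\log K$ and $e^{-\gamma_2t}Z(\eta)/\sqrt V\to z$. Then the law of $\Pi(\eta(t))$ under $\PP_\eta$ converges weakly to $\nu_z$.
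\end{proposition}

\begin{proposition}[Coalescence]\label{prop:coal}
If $n\to\infty$, then $\Pi$ is faithful with limit $\nu_0$.
\end{proposition}

Parts (i) and (iii) of Theorem \ref{th:K} use other summaries, and are proved in Section \ref{sec:finite}. To maximise over $K$ we also need to compare the functions $F_P$, which is done in Section \ref{sec:F}. Set
\[
q_P(c)=\int_c^\infty g_P(r)\,dr=1-e^{-e^{-c}}\sum_{j=0}^P\frac{e^{-jc}}{j!}.
\]

\begin{proposition}[Comparison of the profiles]\label{prop:F}
Each $F_P$ is a continuous, strictly decreasing bijection from $\R$ to $(0,1)$. For all $P\ge3$ and $c\in\R$,
\[
F_P(c)<q_2(c)\le F_2(c)<q_1(c)=F_1(c).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:K} (ii)]
Write the time in the statement as $t_0+t$. Then $\gamma_2t=\log(A/\sqrt V)+c+o(1)=\frac12\log n+\mathcal{O}(1)$. Fix $\delta,\varepsilon>0$. By Proposition \ref{prop:amp} and the Markov property,
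\[
d_{N,K}(t_0+t)\le o(1)+\max\big\{d_\eta(t):\eta\in\cE_{N,K},\ |Z(\eta)|\le(1+\delta)A\big\}.
\]
Take a sequence of maximisers. Any subsequence has a further subsequence along which $e^{-\gamma_2(t-\varepsilon\kappa)}Z(\eta)/\sqrt V$ converges, to some $z$ with $|z|\le(1+\delta)e^{4\varepsilon-c}$. By Propositions \ref{prop:clt}, \ref{prop:coal} and \ref{prop:weak}, and by \eqref{eq:erf}, the upper limit of $d_\eta(t)$ along it is at most $\erf(|z|/2)$. Letting $\delta,\varepsilon\to0$ gives the upper bound.

Under $\PP_{\bar\eta}$, Propositions \ref{prop:amp} and \ref{prop:clt} show that the law of $\Pi(\eta(t_0+t))$ converges to $\nu_z$ with $z=-e^{-c}$. Proposition \ref{prop:weak} gives the matching lower bound for $d_{\bar\eta}$, hence for $d_{N,K}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor} and Theorem \ref{th:main}]
Let $t^*=\kappa\log(K/P)+\frac\kappa8\log n$. In each case of Theorem \ref{th:K}, the time considered is $t^*+\mathcal{O}(\kappa)$, by \eqref{eq:a} in case (ii). The limit is continuous, takes values in $(0,1)$ and goes from $1$ to $0$. The bound of the corollary follows by extracting subsequences. If $H\to\infty$, then $t^*/\kappa\to\infty$ because $nK/P\ge H$, so there is cutoff. If $H$ is constant along a subsequence, then along it $\tau_{N,K}(1/4)=\mathcal{O}(\kappa)$, while $\varliminf\tau_{N,K}(\varepsilon)/\kappa\to\infty$ as $\varepsilon\to0$ because $G_H>0$. So there is no cutoff.

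Let now $t_N(c)$ be the time in Theorem \ref{th:main}, and let $K(N)$ be any sequence. Up to extraction, $P$ is fixed or tends to infinity. If $P$ is fixed, then $P\equiv i\pmod 2$ and $t_N(c)=\kappa(\log(8K/\pi^2)+c+o(1))$, so $d_{N,K}(t_N(c))\to F_P(c)$. If $P\to\infty$, there is the following alternative:
\begin{itemize}
\item if $P\le N/\log N$, then $t^*\le\frac{N^2}{4\pi^2}(\log N-\frac78\log P)+CN^2$;
\item if $P>N/\log N$, then $t^*\le\frac{N^2}{8\pi^2}\log N+CN^2\log\log N$.
\end{itemize}
In both cases $(t_N(c)-t^*)/\kappa\to\infty$, so $d_{N,K}(t_N(c))\to0$ by Corollary \ref{cor}. By Proposition \ref{prop:F}, the largest possible limit is $F_i(c)$, and it is attained for $P=i$, that is $K=\ent{N/2}+1$. This gives the profile and the expansion of the mixing time. If $P\ne i$, then up to extraction the limit of $d_{N,K}(t_N(c))$ is strictly less than $\varepsilon$ for some $c<F_i^{-1}(\varepsilon)$. Such a $K$ is therefore not a maximiser when $N$ is large.
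\end{proof}

\section{The mapping to the SSEP with traps}\label{sec:map}

\paragraph{Dynamic mapping}
Fix a labelling at time $0$ and let each particle keep its label. Particle $k$ can jump to the right exactly when $\xi_{k-1}=1$ and $\xi_k\le0$, and this jump moves one unit of $\xi$ from $k-1$ to $k$. Jumps to the left are symmetric. The process $\xi(t)$ is the \emph{SSEP with traps} of \cite{EM}. A site with $\xi_k<0$ is called a \emph{trap} of depth $|\xi_k|$. We write $\xi=\xi^+-\xi^-$ for the decomposition into positive and negative parts.

We use the stirring construction of this process. Put one \emph{walker} on each site of $\T_K$, and exchange the walkers at the two ends of each edge at rate $1$. Each walker performs a simple random walk whose generator is the discrete Laplacian $\Delta$. The walkers starting where $\xi_k=1$ are \emph{alive}. A live walker which reaches a trap dies, and the depth of the trap decreases by one. Then $\xi^+(t)$ is the indicator of the sites carrying live walkers. As observed in \cite{Mas}, $x_k(t)-x_k(0)$ is the net number of crossings of the edge $(k-1,k)$ by live walkers.

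Let $M(t)$ be the number of live walkers and $D(t)=M(t)-P$ the total depth of the traps. Note that $D(t)\le H$ and $K-M(t)\le H$. The transient phase ends at time $T=\inf\{t:D(t)=0\}$, after which $\xi$ is a SSEP. Traps never move and are never created, so \emph{a walker which is alive at time $t$ has not visited any site which is a trap at time $t$.}

The drift of $x_k$ is $\xi^+_{k-1}-\xi^+_k$, and these drifts sum to zero. Hence $\bar\zeta(t)$ is a martingale. Its jumps have size $1/K$ and total rate at most $K$, so
\begin{equation}\label{eq:mean}
\E\big[(\bar\zeta(t)-\bar\zeta(0))^2\big]\le t/K .
\end{equation}
In particular, if the initial labelling is canonical and $t=o(K^3)$, the labelling at time $t$ differs from the canonical one by a shift which is $o(K)$ in probability.

\paragraph{Two estimates on the walkers}
The distance on $\T_K$ between two given walkers has the law of $\min(d,K-d)$, where $d$ is a reflected walk on $\{1,\dots,K-1\}$ with rate $2$ along each edge. The usual heat kernel bound for this walk gives
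\begin{equation}\label{eq:adj}
\PP(\text{two given walkers are adjacent at time }t)\le C(t^{-1/2}+K^{-1}).
\end{equation}

We call \emph{SSEP killed at $z$} the process in which $z$ is the only trap and has infinite depth. The next lemma is a form of Liggett's correlation inequality \cite[Chapter VIII]{Lig}.

\begin{lemma}[Negative dependence]\label{lem:nd}
Let $\sigma(t)$ be a SSEP on $\T_K$, possibly killed at one site, with a deterministic initial condition. Let $\rho_k(t)=\E[\sigma_k(t)]$. For all $J\subset\T_K$,
\begin{equation}\label{eq:nd}
\E\Big[\prod_{k\in J}\sigma_k(t)\Big]\le\prod_{k\in J}\rho_k(t),
\end{equation}
and for all $(\theta_k)\in[0,1]^{\T_K}$,
\begin{equation}\label{eq:mgf}
\E\Big[\exp\sum_k\theta_k\big(\sigma_k(t)-\rho_k(t)\big)\Big]\le\exp\sum_k\theta_k^2\rho_k(t).
\end{equation}
Without killing, \eqref{eq:mgf} also holds for $(\theta_k)\in[-1,0]^{\T_K}$, and for $k\ne l$,
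\begin{equation}\label{eq:cov}
\rho_k(t)\rho_l(t)-\E[\sigma_k(t)\sigma_l(t)]\le C\int_0^t\Big(\frac1{\sqrt{t-r}}+\frac1K\Big)\frac{dr}{1+r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal{G}$ be the generator of the stirring dynamics on subsets of $\T_K$, killed when the subset contains the killing site. As a function of $(t,J)$, the left side of \eqref{eq:nd} is annihilated by $\partial_t-\mathcal{G}$. For the right side, a direct computation gives
\[
(\partial_t-\mathcal{G})\prod_{k\in J}\rho_k=\sum_{\{k,k+1\}\subset J}(\rho_k-\rho_{k+1})^2\prod_{l\in J\setminus\{k,k+1\}}\rho_l\ \ge0 .
\]
The two sides agree at time $0$, so Duhamel's formula gives \eqref{eq:nd}. For $|J|=2$ and no killing, it also gives \eqref{eq:cov}, thanks to \eqref{eq:adj} and to the bound $|\rho_k(r)-\rho_{k+1}(r)|\le C(1+r)^{-1/2}$ for solutions of the heat equation with values in $[0,1]$.

Expanding $\prod_k(1+(e^{\theta_k}-1)\sigma_k)$ and using \eqref{eq:nd}, we get $\E[e^{\sum\theta_k\sigma_k}]\le\prod_k(1+(e^{\theta_k}-1)\rho_k)$ for nonnegative $\theta_k$. Without killing, $1-\sigma$ is also a SSEP, which yields the same inequality for nonpositive $\theta_k$. Then \eqref{eq:mgf} follows from $e^\theta-1-\theta\le\theta^2$ on $[-1,1]$.
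\end{proof}

\section{The transient phase}\label{sec:trans}

\subsection{A single trap}

Let $Q_t$ be the semigroup of the simple random walk on $\T_K$ killed at $0$. For $f:\T_K\to[0,1]$ with $f(0)=0$, set $m_f(t)=\sum_kQ_tf(k)$. We write $m(t)$ when $f=\un_{\{k\ne0\}}$. The eigenfunctions of $Q_t$ are $k\mapsto\sin(\pi jk/K)$ for $1\le j<K$, with eigenvalues $e^{-\gamma_jt}$. The spectral expansion gives
\begin{equation}\label{eq:spec}
m(t)=\frac2K\sum_{j<K\text{ odd}}\cot^2\Big(\frac{\pi j}{2K}\Big)e^{-\gamma_jt}\asymp Ke^{-\gamma_1t},\qquad\|Q_tf\|_\infty\le Ce^{-\gamma_1t}.
\end{equation}
By dominated convergence in this sum,
\begin{equation}\label{eq:mw}
m(\kappa s)=(1+o(1))\,Kw(s)\qquad\text{uniformly in }s\in[0,K].
\end{equation}

Start from the block, and let $\sigma(t)$ be the SSEP killed at $0$ built on the same walkers. Then $\xi^+(t)=\sigma(t)$ for $t\le T$, and $D(t)=(\sum_k\sigma_k(t)-P)_+$ for all $t$. By \eqref{eq:nd},
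\begin{equation}\label{eq:block}
\E\Big[\sum_kf(k)\sigma_k(t)\Big]=m_f(t),\qquad\operatorname{Var}\Big(\sum_kf(k)\sigma_k(t)\Big)\le m(t).
\end{equation}

\subsection{Comparison with a single trap}

We now show that any initial condition obeys the same upper bound, up to a small error. The location of the last trap is random, and a union bound over the $K$ sites would cost too much when few walkers remain. We avoid this by noticing that there are never more traps than live walkers.

\begin{proposition}[Comparison with the block]\label{prop:compare}
For $f$ as above, let
\[
Y_f(t)=\max_{z:\,\xi_z(t)<0}\ \sum_k\xi_k^+(t)f(k-z),
\]
with $Y_f(t)=0$ if $T\le t$. For all initial conditions and all $t\ge0$,
\[
\E\big[(Y_f(t)-m_f(t))_+\big]\le C(1+m(t))^{2/3}.
\]
In particular, $\E[(M(t)-m(t))_+\un_{\{T>t\}}]\le C(1+m(t))^{2/3}$.
\end{proposition}

\begin{proof}
Set $r_j=(t-j/\gamma_1)_+$, and let $J$ be the first index with $r_J=0$. Let $f_j=Q_{t-r_j}f$ and $Y_j=Y_{f_j}(r_j)$. Then $Y_0=Y_f(t)$ and $Y_J\le m_f(t)$. For $j<J$ we have $f_j\le\beta_j:=Ce^{-j}$, by \eqref{eq:spec}.

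Fix $j<J$ and condition on the past up to time $r_{j+1}$. If $T\le r_{j+1}$, then $Y_j=Y_{j+1}=0$. Otherwise there are $M=M(r_{j+1})$ live walkers and at most $M$ traps. For each trap $z$, let $\sigma^z$ be the SSEP killed at $z$, started at time $r_{j+1}$ from $\xi^+(r_{j+1})$ and built on the same walkers. Set
\[
U_z=\sum_k\sigma^z_k(r_j)f_j(k-z).
\]
Its conditional mean is $\bar U_z=\sum_k\xi_k^+(r_{j+1})f_{j+1}(k-z)\le Y_{j+1}$. If $z$ is still a trap at time $r_j$, then $\xi^+(r_j)\le\sigma^z(r_j)$. Therefore
\[
(Y_j-Y_{j+1})_+\le\max_z(U_z-\bar U_z)_+ .
\]
By \eqref{eq:mgf}, the conditional mean of $\exp(\theta(U_z-\bar U_z)/\beta_j)$ is at most $e^{\theta^2M}$ for $\theta\in[0,1]$. Taking $\theta=M^{-1/3}$ and using Jensen's inequality, the conditional mean of the maximum above is at most
\[
\frac{\beta_j}\theta\log\big(1+Me^{\theta^2M}\big)\le Ce^{-j}M^{2/3}.
\]

Let $\Sigma=\sup_{r\ge0}\E[M(r)\un_{\{T>r\}}]/(1+m(r))$, which is at most $K$. By \eqref{eq:spec}, $m(r_{j+1})\le Ce^jm(t)$. Summing over $j$ and using Jensen's inequality again,
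\[
\E\big[(Y_f(t)-m_f(t))_+\big]\le C\sum_{j<J}e^{-j}\big(\Sigma\,(1+m(r_{j+1}))\big)^{2/3}\le C\,\Sigma^{2/3}(1+m(t))^{2/3}.
\]
For $f=\un_{\{k\ne0\}}$ we have $Y_f(t)=M(t)\un_{\{T>t\}}$. The last bound then gives $\Sigma\le1+C\Sigma^{2/3}$, so $\Sigma$ is bounded by a universal constant.
\end{proof}

Since $M(t)>P$ on $\{T>t\}$, Markov's inequality gives, whenever $m(t)<P$,
\begin{equation}\label{eq:T}
\PP_\eta(T>t)\le\frac{CP^{2/3}}{P-m(t)} .
\end{equation}
Since $w(s)<1$ for $s>0$, \eqref{eq:mw} and \eqref{eq:T} show that
\begin{equation}\label{eq:Tshort}
\text{if }H/K\to0,\text{ then }T/\kappa\to0\text{ in probability, uniformly in }\eta .
\end{equation}

\subsection{The first Fourier mode}

\begin{proof}[Proof of Proposition \ref{prop:amp}]
By \eqref{eq:mw}, $m(t_0)=(1+o(1))P/2$. So $\PP_\eta(T>t_0)\to0$ uniformly, by \eqref{eq:T}. Moreover $m(t)\asymp Pe^{\gamma_1(t_0-t)}$ for $t\le t_0$.

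Let $e_k=e^{2\pi ik/K}$ and $\hat\xi(t)=\sum_k\xi_k(t)e_k$, the labelling being canonical at time $0$. By \eqref{eq:mean}, $Z(\eta(t_0))/\hat\xi(t_0)$ is a phase which tends to $1$ in probability, so it is enough to study $\hat\xi(t_0)$. The drift of $\xi_k$ is $(\Delta\xi^+)_k$, and $\Delta e=-\gamma_2e$. Writing $\xi^+=\xi+\xi^-$, we obtain
\begin{equation}\label{eq:identity}
e^{\gamma_2t}\hat\xi(t)=\hat\xi(0)-\gamma_2\int_0^te^{\gamma_2r}\sum_k\xi_k^-(r)e_k\,dr+\mathcal{M}(t),
\end{equation}
where $\mathcal{M}$ is a martingale started from $0$.

The jumps of $\hat\xi$ have modulus at most $2\pi/K$ and total rate at most $2\min(M(t),H)$. By Proposition \ref{prop:compare}, $\E[M(t)]\le P+C(1+m(t))\le CPe^{\gamma_1(t_0-t)}$ for $t\le t_0$. Hence
\[
e^{-2\gamma_2t_0}\E\big[|\mathcal{M}(t_0)|^2\big]\le\frac C{K^2}\int_0^{t_0}e^{-2\gamma_2(t_0-t)}\min\big(H,Pe^{\gamma_1(t_0-t)}\big)\,dt\le Cn .
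\]
As $A\asymp n$, the martingale is negligible.

Next, $\hat\xi(0)=-\sum_k(1-\xi_k(0))e_k$ has modulus at most $H$, and $|\sum_k\xi_k^-(r)e_k|\le D(r)$. For the block, these two sums are equal to $-H$ and $D(r)$. Set
\[
I=e^{-\gamma_2t_0}\Big(H+\gamma_2\int_0^{t_0}e^{\gamma_2t}D(t)\,dt\Big).
\]
With errors understood in probability, \eqref{eq:identity} gives $|\hat\xi(t_0)|\le I+o(n)$ in general, and $\hat\xi(t_0)=-I+o(n)$ for the block. It remains to show that $I\le A+o(n)$, with equality for the block. Up to extraction, there are two cases.

\smallskip
\noindent\textit{Case $H/K\to0$.} Here $s_0$ is bounded and $n=H$. Since $0\le D(t)\le H\un_{\{T>t\}}$, \eqref{eq:Tshort} gives $I=(1+o(1))He^{-4s_0}$. By \eqref{eq:a}, this is $(1+o(1))A$.

\smallskip
\noindent\textit{Case $\inf H/K>0$.} Here $P=\mathcal{O}(n)$. By Proposition \ref{prop:compare}, for $t\le t_0$,
\[
\E\Big[\big(D(t)-(m(t)-P)_+\big)_+\Big]\le CP^{2/3}e^{\gamma_1(t_0-t)} .
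\]
For the block, \eqref{eq:block} gives the same bound for $\E[|D(t)-(m(t)-P)_+|]$. By \eqref{eq:mw},
\[
\big|(m(t)-P)_+-K(w(t/\kappa)-p)_+\big|\le o(P)\,e^{\gamma_1(t_0-t)} .
\]
Since $\gamma_2\ge3\gamma_1$, these errors contribute $o(P)$ to $I$. Finally, if $D(t)$ is replaced by $K(w(t/\kappa)-p)_+$, then $I$ becomes $(1+o(1))A$. This follows from the definition of $a(p)$, because $\gamma_2t=4t/\kappa+o(1)$ on $[0,t_0]$ and $w<p$ on $[s_0,\infty)$.
\end{proof}

\section{The ergodic phase}\label{sec:erg}

Throughout this section $n\to\infty$, and $\rho=n/K\le1/2$, so that $V=K\rho(1-\rho)$.

\subsection{Convergence of the height function}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
Start from the canonical labelling, and let $W$ be defined as $\Pi(\eta(t))$ but with the labelling transported by the dynamics. By \eqref{eq:mean}, $\Pi(\eta(t))$ is a translate of $W$ by an amount which tends to $0$ in probability. It is therefore enough to prove that $W$ converges in law to $\nu_z$ in $C(\Sc)$.

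\smallskip
\noindent\textit{The mean.} The $j$-th Fourier coefficient of $\E[\xi(t)]$ is $e^{-\gamma_{2j}t}\sum_k\xi_k(0)e^{2\pi ijk/K}$, and the last sum has modulus at most $n$ for $j\ne0$ in $\T_K$. The modes $j=\pm1$ contribute $\frac1\pi\operatorname{Im}(\bar ze^{2\pi iu})+o(1)$ to $\E[W(u)]$, uniformly in $u$. For $2\le j\le K/2$ and $K\ge6$ we have $\gamma_{2j}\ge\gamma_2\max(3,4j^2/\pi^2)$. So the other modes contribute at most $C\sqrt n\,e^{-3\gamma_2t}\le Cn^{-1/4}$.

It remains to show that $W-\E[W]$ converges to $\nu_0$. Let $\sigma$ be $\xi$ if $P\le H$, and $1-\xi$ otherwise. This at most changes the sign of $W$, and $\sigma$ is a SSEP with $n$ particles. Since $t/K^2\to\infty$, we have $\rho_k(s)=(1+o(1))\rho$ uniformly in $k$ and $s\ge t/2$.

\smallskip
\noindent\textit{Tightness.} Let $S(k)=\sum_{0\le l<k}(\sigma_l(t)-\rho_l(t))$ and $k_i=\ent{iK/n}$ for $0\le i\le n$. By \eqref{eq:mgf}, the variable $S(k_i)-S(k_j)$ has Laplace transform at most $e^{C\theta^2|i-j|}$ for $|\theta|\le1$. Its fourth moment is thus at most $C|i-j|^2$. By Kolmogorov's criterion, the linear interpolation of $i/n\mapsto S(k_i)/\sqrt V$ is tight. On $[k_i,k_{i+1}]$, $S$ is the difference of two nondecreasing functions, the second of which increases by at most $C$. Hence $S(k_i)-C\le S(k)\le S(k_{i+1})+C$ on this interval, and $W-\E[W]$ is tight.

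\smallskip
\noindent\textit{A law of large numbers.} We claim that, uniformly in $s\in[t/2,t]$ and $g\in[0,1]^{\T_K}$,
\begin{equation}\label{eq:lln}
\E\Big|\sum_kg_k\big((\sigma_k(s)-\sigma_{k+1}(s))^2-2\rho(1-\rho)\big)\Big|=o(n).
\end{equation}
First, $\E[\sigma_k(s)\sigma_{k+1}(s)]=\rho^2+o(\rho)$. If $\rho\le K^{-1/2}$ this follows from \eqref{eq:nd}. Otherwise it follows from \eqref{eq:nd} and \eqref{eq:cov}, whose right side is $\mathcal{O}(K^{-1}\log K)$. Let $U_1=\sum_kg_k\sigma_k(s)$ and $U_2=\sum_kg_k\sigma_k(s)\sigma_{k+1}(s)$. Then $\E[U_i]=\rho^i\sum_kg_k+o(n)$. Expand $U_i^2$, and apply \eqref{eq:nd} to the terms with disjoint supports. The other terms contribute $\mathcal{O}(n)$, so $\E[U_i^2]\le(\rho^i\sum_kg_k)^2+o(n^2)$. Thus $\operatorname{Var}(U_i)=o(n^2)$. This proves \eqref{eq:lln}, since $(\sigma_k-\sigma_{k+1})^2=\sigma_k+\sigma_{k+1}-2\sigma_k\sigma_{k+1}$.

\smallskip
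\noindent\textit{Identification of the limit.} Fix a real trigonometric polynomial $f$ with zero average, and let $f_r=e^{r\Delta}f(\cdot/K)$. The process $s\mapsto\sum_kf_{t-s}(k)\sigma_k(s)$ is a martingale on $[0,t]$ with jumps $\mathcal{O}(1/K)$. Its bracket at time $t$ is
\[
\int_0^t\sum_k\big(f_{t-s}(k+1)-f_{t-s}(k)\big)^2\big(\sigma_k(s)-\sigma_{k+1}(s)\big)^2\,ds .
\]
The first square is $\mathcal{O}(K^{-2}e^{-2\gamma_2(t-s)})$, so the times $s\le t/2$ contribute $o(n)$. By \eqref{eq:lln}, the bracket equals, up to $o(n)$ in probability,
\[
2\rho(1-\rho)\int_0^\infty\sum_k\big(f_r(k+1)-f_r(k)\big)^2dr=\rho(1-\rho)\sum_kf(k/K)^2=V\int_\Sc f^2 .
\]
By the martingale central limit theorem, $V^{-1/2}\sum_kf(k/K)(\sigma_k(t)-\rho_k(t))$ converges to a centred Gaussian of variance $\int f^2$. Summing by parts, any limit point $W_\infty$ of $W-\E[W]$ is such that $\int f'W_\infty$ has this law. Since $\int W_\infty=0$, this identifies the law of $W_\infty$ as $\nu_0$.
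\end{proof}

\subsection{Coalescence of close height functions}

\begin{proof}[Proof of Proposition \ref{prop:coal}]
Take $\gamma_2t=\log K$ in Proposition \ref{prop:clt}. Since $|Z|\le n$ on $\cE_{N,K}$, we get convergence to $\nu_0$ for every sequence of ergodic initial conditions. Averaging with respect to $\pi_{N,K}$ gives (F1). We turn to (F2).

\smallskip
\noindent\textit{Monotone coupling.} As in \cite{L17}, attach an independent rate $1$ Poisson clock to each triple $(k,x,\pm)$, where $(k,x)$ is identified with $(k+K,x+N)$. When it rings, particle $k$ jumps in direction $\pm$ if it is at $x$ and the jump is allowed. We use the same clocks for all labelled ergodic configurations. This preserves the coordinatewise order. Indeed, suppose that $x\le y$, that $x_k=y_k$, and that $x_k$ can jump to the right. Then $y_k>y_{k-1}\ge x_{k-1}=y_k-1$ and $y_{k+1}\ge x_{k+1}=y_k+2$, so $y_k$ can jump too. The case where $y_k$ can jump to the left is symmetric.

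Let $\eta'\sim\pi_{N,K}$, with canonical labelling $x'$. If $\dist(\Pi(\eta),\Pi(\eta'))\le\delta<1$, then $\eta$ is ergodic, and its canonical labelling satisfies $|x_k-x_k'|\le r:=\lceil\delta\sqrt V\rceil+2$ for all $k$. Let $\lo x(s)$ and $\up x(s)$ be the processes started from $x'-r$ and $x'+r$. Each of them, once the labels are forgotten, is a stationary FEP. Set
\[
\cA(s)=\sum_{k=1}^K\big(\up x_k(s)-\lo x_k(s)\big).
\]
By monotonicity, the sum in (F2) is at most $\PP(\cA(\varepsilon\kappa)>0)$. The process $\cA$ is a nonnegative martingale with jumps $\pm1$, absorbed at $0$, and $\cA(0)=2rK\le3\delta K\sqrt n$ for $N$ large. Let $\Lambda(s)$ be its total jump rate.

\smallskip
\noindent\textit{Regular configurations.} Call \emph{minority sites} the $n$ sites where $\xi$ takes its less frequent value (either value if $P=H$). Call $k$ a \emph{corner} if $\xi_{k-1}\ne\xi_k$; these are the labels of the particles which can move. Let $\ell=\lceil Kn^{-3/4}\rceil$ and $R\ge1$. An ergodic configuration is \emph{regular} if
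\begin{enumerate}
\item[(a)] $\max\zeta-\min\zeta\le R\sqrt n$;
\item[(b)] each interval of $\ell$ sites of $\T_K$ contains at most $Cn^{1/4}$ minority sites, and at least $c_0n^{1/4}$ pairs $\{k-1,k\}$ such that $k$ is a corner.
\end{enumerate}
These properties do not depend on the labelling. By (F1), the upper limit of the probability that (a) fails under $\pi_{N,K}$ tends to $0$ as $R\to\infty$.

Let us check that (b) holds with probability tending to one, for suitable $C$ and $c_0$. Each element of $\Gamma_{K,P}$ is the sequence $\xi$ of one or two canonically labelled configurations, because $\bar\zeta$ is a function of $\xi$ minus the integer $x_0$, and $1<N/K<2$. So the law of $\xi$ is at most twice the uniform law. In turn, the uniform law is at most $C\sqrt n$ times the product law in which each site is a minority site with probability $\rho$. Cover $\T_K$ by $\mathcal{O}(n^{3/4})$ consecutive boxes of length $\ent{\ell/3}$, and note that $\rho\ell\asymp n^{1/4}$. Under the product law, Chernoff's bound applies to the number of minority sites in a box, and to the number of corners along disjoint pairs of sites. Both are of order $n^{1/4}$, except with probability $e^{-c_0n^{1/4}}$. A union bound gives (b).

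\smallskip
\noindent\textit{Lower bound on the jump rate.} We claim that if $\lo x$ and $\up x$ are regular and $0<\cA\le K\sqrt n$, then
\begin{equation}\label{eq:rate}
\Lambda\ge\frac{c_0\sqrt n}{RK}\,\cA .
\end{equation}
Each corner $k$ of $\lo x$ with $\lo x_k<\up x_k$ contributes $1$ to $\Lambda$. If $\lo x_k<\up x_k$ for all $k$, then $\Lambda\ge c_0n$ by (b), and \eqref{eq:rate} follows. Otherwise, $\cA$ is the sum of the areas of the \emph{bubbles}. These are the intervals $[i,j]$ with $j\ge i+2$ such that $\lo x$ and $\up x$ agree at $i$ and at $j$, and differ in between. In a bubble,
\[
\up x_k-\lo x_k=\sum_{l=i}^{k-1}\big(\lo\xi_l-\up\xi_l\big),
\]
where $\lo\xi,\up\xi$ are given by \eqref{eq:xi}. It is enough to show that the area of a bubble is at most $CRK/\sqrt n$ times the number of corners of $\lo x$ in $(i,j)$.
\begin{itemize}
\item If $j-i\ge\ell$, the area is at most $2R\sqrt n\,(j-i)$ by (a), and there are at least $c_0(j-i)n/K$ corners by (b).
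\item If $j-i<\ell$, the sum above is at most $Cn^{1/4}$ by (b), so the area is at most $C\ell n^{1/4}\le CK/\sqrt n$. There is at least one corner, because $\lo\xi_i=1$ and $\lo\xi_{j-1}=0$.
\end{itemize}
This proves \eqref{eq:rate}.

\smallskip
\noindent\textit{Conclusion.} For $y\ge1$ we have $\frac12(\sqrt{y+1}+\sqrt{y-1})-\sqrt y\le-\frac18y^{-3/2}$. The upward and downward rates of $\cA$ are equal, so Dynkin's formula for $\sqrt{\cA}$ gives
\[
\E\int_0^\infty\Lambda(s)\cA(s)^{-3/2}\un_{\{\cA(s)>0\}}\,ds\le8\sqrt{\cA(0)}\le C\sqrt\delta\,K^{1/2}n^{1/4}.
\]
When the assumptions of \eqref{eq:rate} hold, the integrand is at least $c_0n^{1/4}/(RK^{3/2})$. The expected time during which they hold is therefore at most $CR\sqrt\delta\,\kappa$. By Markov's inequality, $\PP(\cA(s)>K\sqrt n)\le3\delta$ for all $s$. Since $0$ is absorbing,
\[
\PP(\cA(\varepsilon\kappa)>0)\le\frac1{\varepsilon\kappa}\int_0^{\varepsilon\kappa}\PP(\cA(s)>0)\,ds\le\frac{CR\sqrt\delta}\varepsilon+3\delta+2\pi_{N,K}(\text{not regular}).
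\]
Let $N\to\infty$, then $\delta\to0$, then $R\to\infty$.
\end{proof}

\section{The regimes close to the edges}\label{sec:finite}

In this section $P$ or $H$ is fixed. Let $X_1,\dots,X_M$ be the trajectories, lifted to $\Z$, of a fixed number of walkers with $X_i(0)/K\to u_i$. They are martingales with brackets $\langle X_i\rangle_t=2t$. For $i\ne j$, $|\langle X_i,X_j\rangle_t|$ is the time during which the two walkers are adjacent, which has mean $\mathcal{O}(K)$ when $t=\mathcal{O}(\kappa)$, by \eqref{eq:adj}. By the martingale central limit theorem,
\begin{equation}\label{eq:ip}
\big(X_i(\kappa\,\cdot)/K\big)_{i\le M}\text{ converges in law to independent Brownian motions }(B_i)_{i\le M},
\end{equation}
started from the $u_i$.

\subsection{The summaries}

Suppose that $P$ is fixed. A \emph{defect} of an ergodic configuration is a site $x$ with $\eta_x=\eta_{x+1}=1$. The defects are the $P$ sites $x_k$ with $\xi_k=1$, and between two defects the configuration alternates. Set $o=\ent{N/2}$. We let $\Pi(\eta)$ be the pair made of the unordered family of the defects divided by $N$, and of the bit $\eta_o$. Two such pairs are at distance $1$ if their bits differ. Otherwise their distance is the smallest, over all matchings of the two families, of the largest distance between matched points. Let $\nu$ be the law of $P$ independent uniform points of $\Sc$ together with an independent fair bit.

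If $H$ is fixed, $\Pi(\eta)$ is the unordered family of the empty sites divided by $N$, with no bit, and $\nu$ is the law of $H$ independent uniform points.

\begin{lemma}\label{lem:faith}
In both cases, $\Pi$ is faithful with limit $\nu$.
\end{lemma}

\begin{proof}
Suppose that $P$ is fixed. Under $\pi_{N,K}$, give the label $0$ to a uniformly chosen particle. Then $(x_0\bmod N,\xi)$ is uniform on $\T_N\times\Gamma_{K,P}$, and $x_k=x_0+2k+\mathcal{O}(P)$ for $0\le k\le K$. So the rescaled defects are asymptotically independent and uniform. A rotation by one site preserves $\pi_{N,K}$, moves the defects by one, and flips the bit unless there is a defect next to or at $o$. This gives (F1).

For (F2), fix $\beta>0$. Suppose that the defects of $\eta'$ are at distance at least $\beta N$ from each other and from $o$. This fails with probability $\mathcal{O}(\beta)+o(1)$ under $\pi_{N,K}$. Let $\dist(\Pi(\eta),\Pi(\eta'))\le\delta\le\beta/10$. Reading the circle clockwise from $o$, the bit determines the parity of the distance to the first defect, and consecutive defects are at odd distance. So matched defects of $\eta$ and $\eta'$ are at even distance, at most $\delta N$.

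As long as they are far from each other, the defects of a configuration perform independent walks with steps $\pm2$ at rate $1$. Let matched defects move independently until they meet, and together afterwards. With probability $1-\mathcal{O}(\sqrt\delta+\delta/\beta^2)$, all pairs have met by time $\delta N^2$ and no defect has moved by more than $\beta N/4$. The two configurations are then equal. Since $\delta N^2\le\varepsilon\kappa$ for $\delta$ small, (F2) follows by letting $\delta\to0$ and then $\beta\to0$.

If $H$ is fixed, then $x_k=x_0+k+\mathcal{O}(H)$, and distant empty sites perform independent walks with steps $\pm1$. The same proof applies, with no parity condition.
\end{proof}

\subsection{A bounded excess of particles}

We prove Theorem \ref{th:K} (i). Set $t(c)=\kappa(\log(8K/\pi^2)+c)$. We stop the process at time $t(-L)$, when at most about $e^L$ walkers are alive, and continue with a Brownian system. Then we let $L\to\infty$.

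\paragraph{The state at time $t(-L)$}
Let $\varphi(k)=\sin(\pi k/K)$ for $0\le k<K$, and set
\[
b(\xi)=\frac4\pi e^{-L}\sum_k\xi_k^+\varphi(k).
\]
Given $\delta_N\to0$, let $\cK_L$ be the set of transient configurations having a labelling for which all traps are within distance $\delta_NK$ of $0$, the number of live walkers is at most $2e^L$, and $b(\xi)\le1+e^{-L/6}$.

\begin{lemma}\label{lem:state}
For each large $L$, one can choose $\delta_N\to0$ such that
\[
\varlimsup_{N\to\infty}\max_\eta\PP_\eta\big(\eta(t(-L))\notin\cE_{N,K}\cup\cK_L\big)\le Ce^{-L/6}.
\]
Under $\PP_{\bar\eta}$, with probability at least $1-Ce^{-L/6}-o(1)$, the labelled configuration at time $t(-L)$ satisfies the conditions defining $\cK_L$, as well as $b(\xi)\ge1-e^{-L/6}$ and $|x_0|\le\delta_NN$.
\end{lemma}

\begin{proof}
At time $t=t(-L)$ we have $m(t)\to e^L$ and $m_\varphi(t)=\cot(\pi/2K)e^{-\gamma_1t}\to\frac\pi4e^L$. On $\{T>t\}$, shift the labels so that $0$ is a trap. The conditions on $M$ and on $b$ follow from Proposition \ref{prop:compare} and Markov's inequality.

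Suppose that at time $t$ there are two traps at distance at least $\delta K$. Then some walker, namely any live one, has stayed in an interval of $\Z$ of length at most $(1-\delta)K$. For a given walker, this interval is contained in one of $\mathcal{O}(1/\delta)$ deterministic intervals of length $\lceil(1-\delta/2)K\rceil$. By \eqref{eq:spec} applied with this length, the probability to stay in one of them is at most $K^{-(1-\delta/2)^{-2}+o(1)}=o(1/K)$. A union bound over the $K$ walkers shows that our event has probability $o(1)$. This holds for each fixed $\delta$, hence for some sequence $\delta_N\to0$.

For the block, the bounds on $M$ and $b$, and the fact that $T>t$, follow from \eqref{eq:block} and Chebyshev's inequality. When $M\le2e^L$ we have $\sum_k|\xi_k|\le4e^L$, so that $x_0=-\zeta_0=-\bar\zeta+\mathcal{O}(e^L)$. This is $o(N)$ in probability by \eqref{eq:mean}.
\end{proof}

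\paragraph{The Brownian system}
Let $M\ge P$ and $u\in[0,1]^M$. Let $B_i$ be independent Brownian motions started from the $u_i$, and let $\tau_i$ be the hitting time of $\Z$ by $B_i$. Call $u$ \emph{admissible} if $M=P$, or if at least $P+1$ of the $u_i$ belong to $(0,1)$. In that case, the $P$ indices with the largest $\tau_i$ are called \emph{survivors} and the others are \emph{killed}. Let $\tau_*$ be the largest $\tau_i$ among the killed indices, with $\tau_*=0$ if $M=P$.

For $s>0$ and $e\in\{0,1\}$, let $\mu_{u,e,s}$ be the law of the following element of $S$. It is $\dagger$ if $\tau_*>s$. Otherwise it consists of the positions $B_i(s)\bmod1$ of the survivors, and of the bit
\begin{equation}\label{eq:bit}
e+\sum_{i\text{ survivor}}\ent{B_i(s)-\tfrac12}+\sum_{i\text{ killed}}\ent{B_i(\tau_i)-\tfrac12}\pmod2 .
\end{equation}

\begin{lemma}\label{lem:bm}
Consider labelled initial configurations with $x_0=o(N)$, with all traps within distance $o(K)$ of $0$, and with $M$ live walkers such that $X_i(0)/K\to u_i\in[0,1]$. Then for all $s>0$,
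\[
\varlimsup\PP(T>\kappa s)\le\PP\big(\max_i\tau_i\ge s\big).
\]
If $u$ is admissible, then along a subsequence and for some $e\in\{0,1\}$, the law of $\Pi(\eta(\kappa s))$ converges to $\mu_{u,e,s}$.
\end{lemma}

\begin{proof}
We may assume that the convergence in \eqref{eq:ip} is almost sure, locally uniformly in time. Take an arc of length $o(K)$ around $0$ containing all the traps. Let $\tau_i^-$ be the first time at which walker $i$ enters this arc, and $\tau_i^+$ the first time at which it has visited all its sites. Right after $\tau_i$, the range of $B_i$ contains a neighbourhood of $B_i(\tau_i)$. Hence $\tau_i^\pm/\kappa\to\tau_i$.

Let $\chi_i\in[0,\infty]$ be the time of death of walker $i$. The last trap to be filled is present during $[0,T)$. Therefore
\[
\tau_i^-\le\chi_i\le\min(\tau_i^+,T)\quad\text{if }\chi_i<\infty,\qquad T\le\tau_i^+\quad\text{if }\chi_i=\infty .
\]
Exactly $P\ge1$ walkers never die, which proves the first claim. If $u$ is admissible and $M>P$, the $P+1$ largest $\tau_i$ are almost surely distinct. The inequalities above then show that, for large $N$, the walkers which never die are the survivors. They also show that $\chi_i/\kappa\to\tau_i$ for the other walkers, and that $T/\kappa\to\tau_*$.

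The formula for the current gives, for all $j$ and $t$,
\[
x_j(t)-x_j(0)=\sum_{i=1}^M\left(\Big\lfloor\frac{X_i(t\wedge\chi_i)-j}K\Big\rfloor-\Big\lfloor\frac{X_i(0)-j}K\Big\rfloor\right),
\]
which stays bounded for $t=\kappa s$. Since $x_k=x_0+2k+\mathcal{O}(M)$ for $0\le k\le K$, the rescaled defects converge to the positions of the survivors on $\{\tau_*<s\}$. Take $j=\ent{K/2}$, so that $x_j(\kappa s)=o+o(N)$. Almost surely no survivor is at $\frac12+\Z$ at time $s$. So for large $N$ there is no defect between the sites $o$ and $x_j(\kappa s)$, and $\eta_o(\kappa s)=1$ exactly when $x_j(\kappa s)-o$ is even. This gives the bit \eqref{eq:bit}, with a deterministic $e$ depending on $N$, which is constant along a subsequence.
\end{proof}

When $M=P$, the vector $(B_i(s)\bmod2)_{i\le P}$ converges in total variation to the uniform law as $s\to\infty$, uniformly in $u$. Hence so does $\mu_{u,e,s}$ to $\nu$. Lemmas \ref{lem:faith} and \ref{lem:bm} and Proposition \ref{prop:weak} then give
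\begin{equation}\label{eq:ergP}
\omega(s):=\varlimsup_{N\to\infty}\max_{\eta\in\cE_{N,K}}d_\eta(\kappa s)\underset{s\to\infty}{\longrightarrow}0 .
\end{equation}

Let $\mu^c$ be the law on $S$ which gives mass $q_P(c)$ to $\dagger$, and which has density $f_{P,c}$ with respect to $\nu$ elsewhere. The bit is thus fair and independent of the positions, and $\dtv(\mu^c,\nu)=F_P(c)$.

\begin{lemma}\label{lem:poisson}
Let $L\to\infty$, and let $u=u^L$ be such that $b_L:=\frac4\pi e^{-L}\sum_i\sin(\pi u_i)\to b\in(0,\infty)$. Then $u$ is admissible for large $L$, and $\mu_{u,e,L+c}$ converges in total variation to $\mu^{c-\log b}$, for both values of $e$.
\end{lemma}

\begin{proof}
Admissibility holds because $\sum_i\sin(\pi u_i)\to\infty$. Set $\alpha_i=\frac4\pi e^{-L}\sin(\pi u_i)$. The Brownian motion killed on $\Z$ has transition density $2\sum_{j\ge1}e^{-j^2s}\sin(\pi ju)\sin(\pi jy)$, and $|\sin\pi ju|\le j\sin\pi u$ on $[0,1]$. Fix $r\in\R$. Up to factors $1+o(1)$, uniformly in $i$, the following three quantities are then known:
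\begin{itemize}
\item $\PP(\tau_i>L+r)$ is $\alpha_ie^{-r}$;
\item the density of $\tau_i$ at $L+r$ is $\alpha_ie^{-r}$;
\item the density of $B_i(L+r)$ at $y\in(0,1)$, on $\{\tau_i>L+r\}$, is $\alpha_ie^{-r}h_0(y)$.
\end{itemize}
List the survivors in uniformly random order. The joint density at $(r,y_1,\dots,y_P)$ of $\tau_*-L$ and of their positions at time $\tau_*$ is therefore
\[
\frac{1+o(1)}{P!}\prod_{l=1}^Ph_0(y_l)\sum_{i_0,\dots,i_P\text{ distinct}}\ \prod_{l=0}^P\alpha_{i_l}e^{-r}\prod_{i\notin\{i_0,\dots,i_P\}}\PP(\tau_i<L+r).
\]
Since $\max_i\alpha_i\to0$ and $\sum_i\alpha_i\to b$, this converges to $g_P(r-\log b)\prod_lh_0(y_l)$. The limit is a probability density, so the convergence holds in total variation by Scheff\'e's lemma. After time $\tau_*$ the survivors are independent Brownian motions. This proves the lemma apart from the bit.

The motion $B_i$ hits $\frac12$ before $\tau_i$ with probability $2\min(u_i,1-u_i)\ge\frac2\pi\sin(\pi u_i)$. These events are independent, and the sum of their probabilities diverges. So with probability tending to one, more than $P$ of them occur, and one of them concerns a killed index. On this event, take the smallest such killed index and reflect its path about $\frac12$ after the hitting time. This is a measure-preserving involution. It changes neither the times $\tau_i$ nor the paths of the survivors, and it flips \eqref{eq:bit}. Hence the bit is asymptotically fair and independent of the rest.
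\end{proof}

\begin{proof}[Proof of Theorem \ref{th:K} (i)]
Let $\bar d_L=\varlimsup_N\max_{\eta\in\cK_L}d_\eta(\kappa(L+c))$. By Lemma \ref{lem:state} and the Markov property,
\[
\varlimsup_{N\to\infty}d_{N,K}(t(c))\le Ce^{-L/6}+\max\big(\omega(L+c),\bar d_L\big).
\]
For each $L$, choose configurations of $\cK_L$ along which $\bar d_L$ is achieved as a limit, and rotate them so that $x_0=0$. After extraction they satisfy the assumptions of Lemma \ref{lem:bm}, with some $u^L$ such that $b_L\le1+e^{-L/6}$. Take $L\to\infty$ along any sequence such that $b_L\to b\in[0,1]$.

If $b>0$, fix $\varepsilon>0$. Lemma \ref{lem:bm} and Proposition \ref{prop:weak} give $\bar d_L\le\dtv(\mu_{u^L,e,L+c-\varepsilon},\nu)$ for some $e$. By Lemma \ref{lem:poisson}, the right side converges to $F_P(c-\varepsilon-\log b)\le F_P(c-\varepsilon)$.

If $b=0$, fix a large $R$. By the first claim of Lemma \ref{lem:bm}, for large $L$,
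\[
\bar d_L\le\sum_i\PP(\tau_i\ge L-R)+\omega(R+c)\le2b_Le^R+\omega(R+c).
\]
So $\bar d_L\to0$ by \eqref{eq:ergP}. Letting $\varepsilon\to0$, we conclude that $\varlimsup d_{N,K}(t(c))\le F_P(c)$.

For the lower bound, let $\psi$ be bounded and continuous on $S$. Consider initial conditions with the properties listed in the second part of Lemma \ref{lem:state}. By Lemmas \ref{lem:bm} and \ref{lem:poisson} with $b=1$, the mean of $\psi(\Pi(\eta(\kappa(L+c))))$ tends to $\mu^c(\psi)$ as $N\to\infty$ and then $L\to\infty$. This convergence is uniform over such initial conditions, by extraction. By the Markov property at time $t(-L)$, the law of $\Pi(\eta(t(c)))$ under $\PP_{\bar\eta}$ converges to $\mu^c$. Proposition \ref{prop:weak} gives $\varliminf d_{\bar\eta}(t(c))\ge F_P(c)$.
\end{proof}

\subsection{A bounded number of empty sites}

\begin{proof}[Proof of Theorem \ref{th:K} (iii)]
Here $\max\zeta-\min\zeta\le H$ for every configuration. Starting from the canonical labelling, \eqref{eq:mean} gives $x_k(t)/N=k/K+o(1)$ in probability, uniformly in $0\le k\le K$, for $t=\mathcal{O}(\kappa)$. In the ergodic component, the empty sites of $\eta$ are the $x_k+1$ with $\xi_k=0$, and these $k$ are the positions of the $H$ walkers which are not alive.

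Consider ergodic initial conditions for which these walkers start at $Ku_i+o(K)$. By \eqref{eq:ip}, $\Pi(\eta(\kappa s))$ converges in law to the unordered family $(B_i(s)\bmod1)_{i\le H}$. Its total variation distance to $\nu$ is at most that of the ordered family to the uniform law, which is $G_H(s)$ by translation invariance. There is equality when all the $u_i$ are $0$, since the density of the ordered family is then symmetric.

By \eqref{eq:Tshort}, there is $\varepsilon_N\to0$ such that $\PP_\eta(T\le\varepsilon_N\kappa)\to1$ uniformly in $\eta$. The Markov property at time $\varepsilon_N\kappa$, extraction and Proposition \ref{prop:weak} give $\varlimsup d_{N,K}(\kappa s)\le G_H(s-\varepsilon)$ for all $\varepsilon\in(0,s)$, and $G_H$ is continuous.

For the block, each of the $H$ walkers which are not alive at time $\varepsilon_N\kappa$ either started at $0$ or died there. By the strong Markov property at the successive deaths, they are all within distance $o(K)$ of $0$ at time $\varepsilon_N\kappa$, in probability. We are thus in the case of equality, and $\varliminf d_{\bar\eta}(\kappa s)\ge G_H(s)$ by Proposition \ref{prop:weak}.
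\end{proof}

\section{Comparison of the profiles}\label{sec:F}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Let $\Theta_P$ be the $(P+1)$-th largest point of a Poisson process with intensity $e^{-r}dr$. Let $\delta_P(v)$ be the total variation distance between the density $h_v^{\otimes P}$ and the uniform law. Since $f_{P,c}=\E[h_{c-\Theta_P}^{\otimes P}\un_{\{\Theta_P\le c\}}]$ has integral $1-q_P(c)$,
\begin{equation}\label{eq:Fbounds}
q_P(c)\le F_P(c)\le q_P(c)+\E\big[\delta_P(c-\Theta_P)\un_{\{\Theta_P\le c\}}\big].
\end{equation}
So $F_P$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. It is continuous because translations of $g_P$ are continuous in $L^1$. For $\varepsilon>0$, we have $f_{P,c+\varepsilon}>\hk_\varepsilon^{\otimes P}*f_{P,c}$ everywhere, and the right side is less than $1$ on a set of positive measure. Hence
\[
F_P(c+\varepsilon)<\int\big(\hk_\varepsilon^{\otimes P}*(1-f_{P,c})\big)_+\le F_P(c).
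\]

\smallskip
\noindent\textit{The case $P=1$.} By \eqref{eq:h}, $h_v\le1+e^{-4v}$. Set $\lambda=e^{-c}$. The variable $e^{-\Theta_1}$ has density $ye^{-y}$, so
\[
f_{1,c}\le1-q_1(c)+\lambda^4\int_\lambda^\infty y^{-3}e^{-y}\,dy\le1-q_1(c)+\frac{\lambda^2}2e^{-\lambda}\le1 .
\]
Therefore $F_1(c)=\int(1-f_{1,c})=q_1(c)$.

\smallskip
\noindent\textit{The case $P\ge2$.} Let $v>0$ and $y=e^{-v}$. By \eqref{eq:h},
\[
\int(h_v-1)^2\le y^8\int(h_0-1)^2=\Big(\frac{\pi^2}8-1\Big)y^8\le\frac{y^8}4 .
\]
For $l\le5$, the Cauchy--Schwarz inequality and convexity give
\[
\delta_l(v)\le\frac12\sqrt{(1+y^8/4)^5-1}\le\frac{y^4}2\sqrt{(5/4)^5-1}<y^4 .
\]
In particular $\delta_2(v)<y^2=\PP(\mathrm{Bin}(2,y)\ge2)$. If $P\ge3$, split the $P$ coordinates into $J$ groups of size $3$, $4$ or $5$, and couple each group separately. This gives
\[
\delta_P(v)<1-(1-y^3)^J\le\PP\big(\mathrm{Bin}(P,y)\ge3\big),
\]
since the middle term is the probability that, in at least one group, the first three trials succeed.

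Given $\Theta_P$, the $P$ larger points of the Poisson process are obtained by adding independent standard exponential variables to $\Theta_P$. So for $i<P$, on $\{\Theta_P\le c\}$,
\[
\PP(\Theta_i>c\mid\Theta_P)=\PP\big(\mathrm{Bin}(P,y)\ge i+1\big)\quad\text{with }y=e^{-(c-\Theta_P)} .
\]
On $\{\Theta_P>c\}$ this conditional probability is $1$. The upper bound in \eqref{eq:Fbounds} now gives $F_2(c)<q_1(c)$, and $F_P(c)<q_2(c)$ for $P\ge3$.
\end{proof}

\begin{remark}
The number $q_P(c)$ is the limiting probability that the block is still transient at time $t(c)$. For odd $N$, the profile of Theorem \ref{th:main} is exactly this probability. For even $N$ it is strictly larger when $c$ is large. Indeed $h_v(\frac12)\ge1+\frac8{15}e^{-4v}$ by \eqref{eq:h}, which gives $f_{2,c}(\frac12,\frac12)\ge1+(\frac8{15}-\frac16+o(1))e^{-3c}$ as $c\to\infty$. Since $f_{2,c}$ is continuous, $F_2(c)=q_2(c)+\int(f_{2,c}-1)_+>q_2(c)$.
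\end{remark}

\end{document}
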